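# A short proof of the BV bound for hyperbolic systems with commuting nonlinear viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haspot and Jana proved a global BV bound for small solutions of $u_t+A(u)u_x=(B(u)u_x)_x$ when $A$ is strictly hyperbolic and $B$ has positive eigenvalues and commutes with $A$. We give a short, self-contained proof. It uses no centre manifold and no decomposition along travelling waves. After an explicit correction of the eigencomponents of $(u_x,u_t)$, every error term is bounded by a single two-point interaction density.

## 1. Introduction

Consider the Cauchy problem
$$u_t+A(u)u_x=(B(u)u_x)_x,\qquad u(0,\cdot)=\bar u,\qquad x\in\mathbb R. \tag{1}$$

**Theorem 1.** *Let $A,B$ be smooth $n\times n$ matrix functions on an open set $\mathcal U\subset\mathbb R^n$. Suppose that at each point $A$ has $n$ distinct real eigenvalues, $B$ has positive eigenvalues, and $AB=BA$. For each compact $\mathcal K\subset\mathcal U$ there are $\delta_0,L_1,L_2>0$ and $\rho_0\ge L_1\delta_0$ with the following property.*

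*If $TV(\bar u)\le\delta_0$ and $u^*:=\bar u(-\infty)\in\mathcal K$, then (1) has a global solution, classical for $t>0$, such that for all $s,t\ge0$*
$$TV(u(t))\le L_1\,TV(\bar u),\qquad \|u(t)-u(s)\|_{L^1}\le L_2\big(|t-s|+|\sqrt t-\sqrt s|\big). \tag{2}$$
*It is unique among distributional solutions with $u\in C([0,\infty);L^1_{loc})$, $u_x\in L^2_{loc}((0,\infty)\times\mathbb R)$ and $|u-u^*|\le\rho_0$.*

This is the main theorem of Haspot and Jana [8, Theorem 2.1]. We have made the uniqueness class explicit, and it contains every classical solution satisfying (2). By scaling, the BV bound holds with viscosity $\varepsilon B$, uniformly in $\varepsilon>0$.

### Previous results

Bianchini and Bressan proved the theorem for $B=\mathrm{Id}$ in [4], after treating special systems in [1, 2]. They also proved $L^1$ stability, which is not considered here. The extension to nonlinear viscosity is part of Open Problem 2 in [5]. For commuting $B(u)$, Haspot and Jana treated Temple systems [6], triangular systems [7], and then the general case [8]. I know of no other proof of the general case.

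The proof in [4] decomposes $u_x$ and $u_t$ along a centre manifold of travelling waves. It controls the source terms by transversal estimates, an area functional, a length functional and localized energy estimates.

The proof in [8] uses all of these. Unequal eigenvalues of $B$ cause a further loss of one derivative. To recover it, [8] adds cutoffs to the decomposition and introduces two more families of unknowns. It then estimates nine classes of source terms, some involving third derivatives of the wave components.

### What is new

The contribution is the proof. Let $z_j\in\mathbb R^2$ be the pair of $j$-th eigencomponents of $(u_x,u_t)$. In a travelling wave all the vectors $z_j(x)$ are parallel. We therefore measure interaction by the determinants $z_j(x)\wedge z_k(y)$ at *two different points*. Three observations then suffice.

1. **Derivatives cost nothing** (Lemma 5). Since $u_x$ and $u_t$ solve the same linear parabolic system, derivatives of these determinants are bounded by the determinants at an earlier time.
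2. **A pointwise dichotomy** (Lemma 7). At each point, either all quadratic terms are bounded by the interaction, or one family dominates and moves at nearly its characteristic speed.
3. **An explicit corrector** (Lemma 8). The effect of a dominant family on another family is removed by solving a scalar linear first-order ODE.

The centre manifold, the nonlinear decomposition, the length functional, the localized energy estimates and the extra unknowns of [8] are not needed.

The use of the pair $(u_x,u_t)$, and of its ratio as a wave speed, comes from [4]. Lemma 9 is a weighted version of the transversal potential and the area functional of [1, 3, 4]. No result of [1–8] is used. The two routine parabolic lemmas that we need are proved in Section 7.

## 2. Reduction to an a priori bound

The eigenspaces of $A$ are lines, and $B$ preserves them. So near $u^*$ there is a smooth matrix of eigenvectors $R=(r_1,\dots,r_n)$ with
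$$R^{-1}AR=\Lambda=\operatorname{diag}(\lambda_i),\qquad R^{-1}BR=M=\operatorname{diag}(\mu_i),\qquad \lambda_1<\dots<\lambda_n .$$
After an affine change of the unknown, $u^*=0$ and $R(0)=\mathrm{Id}$. Fix a closed ball $\mathcal B$ around $0$ on which the symmetric part of $B$ is uniformly positive definite and $0<\mu_-\le\mu_i\le\mu_+$.

Write $\lambda_i^*=\lambda_i(0)$ and $\mu_i^*=\mu_i(0)$. Fix $\ell>0$ and $0<a\le\frac12$ with
$$\lambda^*_{i+1}-\lambda_i^*\ge 8\ell,\qquad 4a\mu_+\le\ell. \tag{3}$$
By compactness, these choices can be made uniformly for $u^*\in\mathcal K$. Constants in $\lesssim$ and $O(\cdot)$ depend only on $A,B,\mathcal K$. We write $\|\cdot\|_1$ for the $L^1(\mathbb R)$ norm.

From now on, a *solution* on $[0,T]$ is a distributional solution with values in $\mathcal B$, with $u\in C([0,T];L^1_{loc})$ and $u_x\in L^2_{loc}((0,T)\times\mathbb R)$.

**Lemma 2 (local theory).** *There are $\tau,\delta_1>0$ and $C_0\ge1$ such that, if $\bar u(-\infty)=0$ and $TV(\bar u)\le\delta_1$, then (1) has a unique solution on $[0,2\tau]$. It is classical for $t>0$, satisfies $u(t,-\infty)=0$ and $\|u(t)-\bar u\|_1\to0$ as $t\to0$, and*
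$$\|\partial_x^m u_x(t)\|_1\le C_0\,TV(\bar u)\,t^{-m/2},\qquad 0\le m\le10 .$$

**Lemma 3 (linear smoothing).** *Let $\phi\in C([0,\tau];H^5)$ solve the system $\phi_t=b_2\phi_{xx}+b_1\phi_x+b_0\phi$. Suppose that the matrices $b_k$ and their first five $x$-derivatives are continuous and bounded, and that the symmetric part of $b_2$ is uniformly positive definite. Then*
$$(|\phi|+|\phi_x|+|\phi_t|)(\tau,x)\le C\int e^{-|x-\xi|}|\phi(0,\xi)|\,d\xi,$$
*where $C$ depends only on $\tau$ and these bounds.*

The main work is the following estimate.

**Proposition 4.** *There are $\eta\in(0,\delta_1]$ and $L\ge1$ with the following property. Let $u$ be a solution on $[0,T]$, $T\ge2\tau$, with $u(t,-\infty)=0$ and $TV(u(t))\le\eta$ for all $t$. Then $TV(u(t))\le L\,TV(\bar u)$ on $[0,T]$.*

**Proof of Theorem 1.** Let $\delta=TV(\bar u)\le\eta/(C_0L)$. Lemma 2 gives a solution on $[0,2\tau]$ with total variation at most $\eta$.

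Suppose such a solution exists on $[0,T]$. By Proposition 4 its total variation is at most $L\delta$. Lemma 2, started at time $T-\tau$, extends it to $[0,T+\tau]$ with total variation at most $C_0L\delta\le\eta$. By induction the solution is global and $TV(u(t))\le L\delta$.

Applying Lemma 2 from each starting time gives uniqueness. It also gives
$$\|u_t\|_1\lesssim\|u_x\|_1+\|u_{xx}\|_1+\|u_x\|_1\|u_{xx}\|_1\lesssim\delta\,(1+t^{-1/2}).$$
Integration in time yields the second bound in (2). Finally, return to the original coordinates, take $\rho_0$ so that the ball of radius $\rho_0$ about $u^*$ corresponds to a subset of $\mathcal B$, and decrease $\delta_0$ so that $L_1\delta_0\le\rho_0$. ∎

Sections 3–6 prove Proposition 4. There $|\cdot|$ is the maximum norm, $\delta=TV(\bar u)\le\eta$, and $\eta$ is sufficiently small. Implicit constants never depend on $\eta$, $\delta$ or $T$.

## 3. The interaction density

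For $t\in[\tau,T]$ set
$$p=R(u)^{-1}u_x,\qquad q=R(u)^{-1}u_t,\qquad z_j=(p_j,q_j)\in\mathbb R^2,\qquad z=(z_1,\dots,z_n).$$
We have $|u|\lesssim\eta$. By Lemma 2 started at time $t-\tau$, the function $z$ and its $(t,x)$-derivatives of order at most two are $O(\eta)$ in $L^1\cap L^\infty$. Moreover,
$$\|z(t)\|_1\lesssim\delta\qquad(\tau\le t\le2\tau). \tag{4}$$

Write $\zeta\wedge\zeta'=\zeta_1\zeta_2'-\zeta_2\zeta_1'$. Let $\partial^\alpha$ and $\partial^{\alpha'}$ range over $\{\mathrm{Id},\partial_x,\partial_t\}$. Define
$$D(t,x)=\sup_{y\in\mathbb R}\ \max_{j,k,\alpha,\alpha'}\ e^{-a|x-y|}\,\big|\partial^\alpha z_j(t,x)\wedge\partial^{\alpha'}z_k(t,y)\big| .$$
For $v,w\in L^1(\mathbb R;(\mathbb R^2)^n)$ define the symmetric quantity
$$\mathcal I(v,w)=\sum_{j,k}\iint e^{-a|x-y|}\,|v_j(x)\wedge w_k(y)|\,dx\,dy\ \lesssim\ \|v\|_1\|w\|_1,$$
and put $I(t)=\mathcal I(z(t),z(t))$.

**Lemma 5.** *For $2\tau\le t\le T$, $\ \|D(t)\|_1\lesssim I(t-\tau)$.*

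*Proof.* For a constant $\zeta\in\mathbb R^2$, the function $\phi=\zeta_1u_t-\zeta_2u_x$ solves the linearized system
$$\phi_t+A\phi_x+(\phi\cdot\nabla A)u_x=\big(B\phi_x+(\phi\cdot\nabla B)u_x\big)_x .$$
The components of $R^{-1}\phi$ are $\zeta\wedge z_j$. Lemma 3 on $[t-\tau,t]$ therefore gives
$$|\zeta\wedge\partial^\alpha z_j(t,x)|\lesssim\sum_m\int e^{-|x-\xi|}\,|\zeta\wedge z_m(t-\tau,\xi)|\,d\xi .$$
Use this at $x$ with $\zeta=\partial^{\alpha'}z_k(t,y)$, and then at $y$ with $\zeta=z_m(t-\tau,\xi)$. We obtain
$$|\partial^\alpha z_j(t,x)\wedge\partial^{\alpha'}z_k(t,y)|\lesssim\sum_{m,m'}\iint e^{-|x-\xi|-|y-\xi'|}\,|z_m(t-\tau,\xi)\wedge z_{m'}(t-\tau,\xi')|\,d\xi\,d\xi' .$$
Since $a\le\frac12$,
$$a|x-y|+|x-\xi|+|y-\xi'|\ge a|\xi-\xi'|+\tfrac12|x-\xi| .$$
Multiply by $e^{-a|x-y|}$, take the supremum over $y$, and integrate in $x$. ∎

In the eigenframe, equation (1) and the identity $u_{xt}=u_{tx}$ read
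$$q=Mp_x-\Lambda p+g(p,p), \tag{5}$$
$$p_t=q_x+\kappa,\qquad \kappa=\sum_{j,k}c_{jk}\,z_j\wedge z_k . \tag{6}$$
Here $g(p,q)=\sum_{j,k}g_{jk}\,p_jq_k$, and
$$g_{jk}=R^{-1}(r_j\cdot\nabla)(\mu_kr_k),\qquad c_{jk}=R^{-1}(r_j\cdot\nabla)r_k$$
are smooth vector functions of $u$. A superscript $i$ denotes the $i$-th component.

**Lemma 6.** *With $F_i=\sum_{k,m}g^i_{km}\,p_kz_m$, we have*
$$z_{i,t}+(\lambda_iz_i-\mu_iz_{i,x})_x=F_{i,x}+O(D).$$

*Proof.* By definition, $\kappa$ and $\kappa_x$ are $O(D)$. The equation for $p_i$ follows by inserting (5) into (6).

For $q_i$, differentiate (5) in $t$ and use (6):
$$\begin{aligned}
q_t-\big(Mq_x-\Lambda q+g(p,q)\big)_x={}&M\kappa_x-\Lambda\kappa+g(\kappa,p)+g(p,\kappa)\\
&+(M_tp_x-M_xq_x)-(\Lambda_tp-\Lambda_xq)+\big(g_t(p,p)-g_x(p,q)\big)\\
&+\big(g(q_x,p)-g(p_x,q)\big).
\end{aligned}$$
In $g_t$ and $g_x$ only the coefficients are differentiated. The first line on the right is $O(D)$. So is the second, because every smooth function $f(u)$ satisfies
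$$f_t\,\partial^\alpha p_k-f_x\,\partial^\alpha q_k=-\sum_j(r_j\cdot\nabla f)\;z_j\wedge\partial^\alpha z_k .$$
The third line equals $\sum_{j,k}g_{jk}\,z_k\wedge z_{j,x}=O(D)$. ∎

It remains to deal with the quadratic flux $F_i$, which need not vanish on a travelling wave.

## 4. The dichotomy

Where $p_j\ne0$, let $\sigma_j=-q_j/p_j$. Define the cones
$$\mathcal C_j=\{z:\ p_j\ne0,\ \ |p|\le3|p_j|,\ \ |\sigma_j-\lambda_j^*|\le3\ell\}.$$

**Lemma 7.** *At each point $(t,x)$ at least one of the following holds.*

*(a) $|z|\,(|z|+|z_x|)\lesssim D$.*

*(b) $|z|\lesssim|p|$, and there is $j$ such that $|p_j|=|p|>0$, $\ |\sigma_j-\lambda_j^*|\le\ell$, and $z\notin\mathcal C_k$ for all $k\ne j$.*

*Proof.* Fix $t$. Quantities without an argument are evaluated at $x$. Put $N=|z|+|z_x|+|z_t|$.

By (5) and (6), $|z|+|z_x|\lesssim|p|+|p_x|+|p_t|$. Also $|q_j\,\partial^\alpha p_k|\le|p_j\,\partial^\alpha q_k|+D$. Hence
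$$|z|\,(|z|+|z_x|)\lesssim|p|N+D. \tag{7}$$
This gives (a) if $p(x)=0$, so assume $p(x)\ne0$.

For each $b\in\{a,2a\}$, choose $(k,y)=(k_b,y_b)$ maximizing $e^{-b|x-y|}|p_k(y)|$. The maximum exists because $p$ is bounded and continuous. Maximality gives
$$|p_k(y)|=|p(y)|\ge e^{a|x-y|}|p(x)|,\qquad |p_k(y')|\le e^{b|y'-y|}|p_k(y)|\quad\text{for all }y' .$$
So $\beta_b:=p_{k,x}(y)/p_k(y)$ satisfies $|\beta_b|\le b$. If $y_b\ne x$, the weight is differentiable at $y_b$, and then $|\beta_b|=b$. By (5),
$$s_b:=\sigma_k(y)=\lambda_k^*-\mu_k^*\beta_b+O(\eta). \tag{8}$$
In particular, $s_b$ is bounded. Since
$$z_k(y)\wedge\partial^\alpha z_m(x)=p_k(y)\,\partial^\alpha(q_m+s_bp_m)(x),$$
with $s_b$ treated as a constant, the definition of $D$ gives
$$|\partial^\alpha(q+s_bp)|\le D/|p|. \tag{9}$$

Now bound $q,\ p_x,\ q_x,\ p_t,\ q_t$ in this order, using (9), (5), (9), (6), (9) respectively. The result is $N\lesssim|p|+D/|p|$. Set $\epsilon=a\mu_-/4$. If $D\ge\epsilon|p|^2$, then (7) gives (a).

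Suppose instead that $D<\epsilon|p|^2$. By (9), $|q+s_bp|\le\epsilon|p|$ for both values of $b$. Thus $|z|\lesssim|p|$ and
$$|s_a-s_{2a}|\le2\epsilon=a\mu_-/2 .$$
If both $y_a$ and $y_{2a}$ differed from $x$, then (8) and (3) would give $|s_a-s_{2a}|\ge a\mu_--O(\eta)$, whether or not $k_a=k_{2a}$. This is impossible for small $\eta$.

So $y_b=x$ for some $b$. For $j=k_b$ we get $|p_j|=|p|$ and $|\sigma_j-\lambda_j^*|\le2a\mu_++O(\eta)\le\ell$. Finally, if $z\in\mathcal C_k$ with $k\ne j$, then
$$D\ge|z_j\wedge z_k|=|p_jp_k|\,|\sigma_j-\sigma_k|\ge\tfrac43\ell\,|p|^2>\epsilon|p|^2,$$
a contradiction. Hence (b) holds. ∎

We use the dichotomy to split $F_i$. Let $\theta$ be smooth, equal to $1$ on $[-2,2]$, and supported in $(-3,3)$. Define
$$\gamma_{ij}=\frac{g^i(p,p)}{p_j}\ \theta\Big(\frac{\sigma_j-\lambda_j^*}{\ell}\Big)\prod_k\theta\Big(\frac{p_k}{p_j}\Big),$$
with $\gamma_{ij}=0$ where $p_j=0$. This is $p_j$ times a smooth function of $u$ and of the ratios $q_j/p_j$, $p_k/p_j$, compactly supported in the ratios. So $\gamma_{ij}$ vanishes outside $\mathcal C_j$ and is locally Lipschitz in $(u,z)$, with
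$$|\gamma_{ij}|+|\nabla_u\gamma_{ij}|\lesssim|p_j|,\qquad|\nabla_z\gamma_{ij}|\lesssim1. \tag{10}$$
Derivatives of Lipschitz functions are understood almost everywhere. Recall that they vanish almost everywhere on the zero set of the function.

We claim that
$$\Big(F_i-\sum_j\gamma_{ij}z_j\Big)_x=O(D). \tag{11}$$
By (10), the left side is $O(|z|(|z|+|z_x|))$. This settles case (a).

In case (b), near the point in question, the cutoffs in $\gamma_{ij}$ equal $1$. Also $\gamma_{ik}=0$ there for $k\ne j$, since $\mathcal C_k\cup\{p=0\}$ is closed. The expression in parentheses in (11) is then
$$\sum_{k,m}g^i_{km}\,\frac{p_k}{p_j}\,(p_jz_m-p_mz_j)=\sum_{k,m}g^i_{km}\,\frac{p_k}{p_j}\,\big(0,\ z_j\wedge z_m\big).$$
The ratios $p_k/p_j$ and their $x$-derivatives are bounded at the point, because $|p_x|\lesssim|z|\lesssim|p_j|$ by (5). This proves (11).

Absorb the term $j=i$ into the drift by setting
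$$\tilde\lambda_i=\lambda_i-\gamma_{ii}=\lambda_i^*+O(\eta),\qquad \mathcal L_iw=w_t+(\tilde\lambda_iw-\mu_iw_x)_x .$$
Lemma 6 and (11) give
$$\mathcal L_iz_i=\sum_{j\ne i}(\gamma_{ij}z_j)_x+O(D). \tag{12}$$

## 5. The corrector

The flux $\gamma_{ij}z_j$ at a point $y$ moves with speed $\sigma_j(y)$, which is separated from $\tilde\lambda_i$. We superpose the responses to point fluxes moving at these speeds.

**Lemma 8.** *For $j\ne i$ there is a scalar kernel $K_{ij}$ with $|K_{ij}(t,x,y)|\lesssim\eta\,e^{-3a|x-y|}$ such that*
$$h_{ij}(t,x)=\int K_{ij}(t,x,y)\,z_j(t,y)\,dy$$
*and $\partial_xh_{ij}$ are Lipschitz in $(t,x)$, and for almost every $t$*
$$\|\mathcal L_ih_{ij}-(\gamma_{ij}z_j)_x\|_1\lesssim\|D(t)\|_1 .$$

*Proof.* Assume $j<i$. For $j>i$, replace the upper limit $+\infty$ by $-\infty$ throughout. Write $\sigma=\sigma_j$ and $f=\gamma_{ij}z_j/\mu_i$. Define
$$\Theta(t,x,y)=\int_y^x\frac{\tilde\lambda_i(t,\xi)-\sigma(t,y)}{\mu_i(t,\xi)}\,d\xi,\qquad H=e^{\Theta}f(t,y),\qquad h_{ij}(t,x)=\int_x^{+\infty}H\,dy .$$
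Both $H$ and $\sigma(t,y)H$ are taken to be zero when $z(t,y)\notin\mathcal C_j$.

If $z(t,y)\in\mathcal C_j$, the numerator in $\Theta$ has the sign of $i-j$ and modulus at least $4\ell$. By (3), $\Theta\le-3a|x-y|$ on the domain of integration. Since $\gamma_{ij}=O(\eta)$, this gives the kernel bound.

On $\mathcal C_j$ we have
$$|f|\lesssim p_j^2,\qquad|\nabla_{t,y}f|\lesssim|p_j|,\qquad|\sigma|\lesssim1,\qquad|\nabla_{t,y}\sigma|\lesssim1/|p_j| .$$
So $H$ and $\sigma H$ are Lipschitz on the domain of integration, also across $\{p_j(t,y)=0\}$, with gradients $O(e^{-a|x-y|})$. We may therefore differentiate under the integral. This gives
$$\tilde\lambda_ih_{ij}-\mu_i\,\partial_xh_{ij}=\gamma_{ij}z_j+\int_x^{+\infty}\sigma(t,y)H\,dy .$$
In particular, $\partial_xh_{ij}$ is Lipschitz. Differentiating once more,
$$\mathcal L_ih_{ij}-(\gamma_{ij}z_j)_x=\int_x^{+\infty}\Big[H_t+(\partial_x+\partial_y)\big(\sigma(t,y)H\big)\Big]\,dy . \tag{13}$$

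Fix $(t,y)$ with $z(t,y)\in\mathcal C_j$. Freeze $s=\sigma(t,y)$, and let $Y$ denote differentiation in the constant space-time direction $(1,s)$. The integrand in (13) equals
$$e^\Theta\left[\,Yf+\sigma_yf-f\,Y\sigma\int_y^x\frac{d\xi}{\mu_i}+f\int_y^xY\Big(\frac{\tilde\lambda_i-s}{\mu_i}\Big)\,d\xi\,\right], \tag{14}$$
where $f$, $\sigma$ and their derivatives are evaluated at $(t,y)$.

To estimate (14), put $\psi=q+sp$. For every $\xi$,
$$|p_j(y)\,\partial^\alpha\psi_k(\xi)|=|z_j(y)\wedge\partial^\alpha z_k(\xi)|\le e^{a|\xi-y|}D(y).$$
Since $z_k\wedge z_m=p_k\psi_m-\psi_kp_m$, we have $\kappa=O(|\psi|)$. By (6),
$$Yu=R\psi,\qquad Yp=\psi_x+\kappa,\qquad Yq=Y\psi-s\,Yp .$$
Consequently
$$|p_j(y)|\,\big(|Yu|+|Yz|\big)(\xi)\lesssim e^{a|\xi-y|}D(y). \tag{15}$$

The terms in (14) are now bounded as follows.

- By (10) and (15) at $\xi=y$, we have $|Yf|\lesssim|p_j|(|Yu|+|Yz|)\lesssim D(y)$.
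- For $\partial=\partial_t$ or $\partial_y$, we have $|f|\,|\partial\sigma|\lesssim p_j^2|\partial\sigma|=|z_j\wedge\partial z_j|\le D(y)$.
- The function $(\tilde\lambda_i-s)/\mu_i$ is Lipschitz in $(u,z)$. By (15), the last term is $O(|x-y|\,e^{a|x-y|}D(y))$.

So the integrand in (13) is $O\big((1+|x-y|)\,e^{-2a|x-y|}D(y)\big)$. Integrate in $x$ and $y$. ∎

## 6. Closing the estimate

For $t\in[2\tau,T]$ define
$$v_i=z_i-\sum_{j\ne i}h_{ij},\qquad S=\sum_i\int_{2\tau}^T\|\mathcal L_iv_i\|_1\,dt .$$
By (12) and Lemmas 8 and 5,
$$S\lesssim\int_\tau^TI(t)\,dt<\infty. \tag{16}$$

We next compare $v$ with $z$. The kernel bound gives $\|z-v\|_1\lesssim\eta\|z\|_1$. The kernels are scalar, and
$$e^{-a|x-y|}e^{-3a|x-\xi|}\le e^{-a|\xi-y|}e^{-2a|x-\xi|}.$$
Hence $\mathcal I(z-v,w)\lesssim\eta\,\mathcal I(z,w)$ for every $w$. For small $\eta$ it follows that $\mathcal I(z,w)\le2\,\mathcal I(v,w)$. Taking $w=z$ and then $w=v$, we obtain
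$$\tfrac12\|z\|_1\le\|v\|_1\le2\|z\|_1,\qquad I\le4\,\mathcal I(v,v). \tag{17}$$
In particular $\|v(t)\|_1\lesssim\eta$, and $\|v(2\tau)\|_1\lesssim\delta$ by (4).

**Lemma 9.** *We have*
$$\sup_{2\tau\le t\le T}\|v(t)\|_1\lesssim\delta+S,\qquad\int_{2\tau}^T\mathcal I(v,v)\,dt\lesssim\delta^2+\eta S .$$

*Proof.* We use Kato's inequality in the following form. Suppose that a scalar function $w$, its spatial gradient, a vector field $b$ and a diagonal matrix $m\ge0$ are Lipschitz. If $w_t+\operatorname{div}(bw-m\nabla w)=E$, then
$$|w|_t+\operatorname{div}(b|w|-m\nabla|w|)\le|E|$$
in distributions. To see this, multiply by $w/\sqrt{w^2+\varepsilon^2}$ and let $\varepsilon\to0$. Applying this to each component of $v_i$ and integrating gives the first bound.

For the second bound, it suffices by symmetry to treat pairs $i\ge j$. The scalar function $\omega(t,x,y)=v_i(t,x)\wedge v_j(t,y)$ solves
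$$\omega_t+\big(\tilde\lambda_i(x)\omega-\mu_i(x)\omega_x\big)_x+\big(\tilde\lambda_j(y)\omega-\mu_j(y)\omega_y\big)_y=\mathcal L_iv_i(x)\wedge v_j(y)+v_i(x)\wedge\mathcal L_jv_j(y).$$
The right side has norm $O(\eta S)$ in $L^1_{t,x,y}$, and $\omega(2\tau)$ has norm $O(\delta^2)$ in $L^1_{x,y}$.

Test Kato's inequality with $\Phi(x-y)$, where $\Phi\ge0$ is smooth and $\Phi,\Phi',\Phi''$ are bounded. Since $\tilde\lambda_i+\partial_x\mu_i=\lambda_i^*+O(\eta)$, we get
$$-\int_{2\tau}^T\!\!\iint\Big[\big(\lambda_i^*-\lambda_j^*+O(\eta)\big)\Phi'+\big(\mu_i(x)+\mu_j(y)\big)\Phi''\Big]\,|\omega|\ \lesssim\ \|\Phi\|_\infty\,(\delta^2+\eta S). \tag{18}$$
We apply (18) to mollifications of the following weights and pass to the limit.

*Case $i>j$.* Take $\Phi(r)=\int_r^\infty e^{-a|r'|}\,dr'$. By (3), the bracket is at most
$$(-7\ell+2a\mu_+)\,e^{-a|x-y|}\le-6\ell\,e^{-a|x-y|}.$$

*Case $i=j$.* Take $\Phi(r)=1-e^{-a|r|}$. Then $\Phi''$ is $-a^2e^{-a|r|}$ plus a point mass at $r=0$. The point mass contributes nothing in the limit, because
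$$\int|\omega(t,x,x-r)|\,dx\lesssim|r|\,\|v_i\|_1\|v_{i,x}\|_\infty .$$
The rest of the bracket is at most
$$\big(O(\eta)-2a^2\mu_-\big)e^{-a|x-y|}\le-a^2\mu_-\,e^{-a|x-y|}.$$

Summing over $i$ and $j$ proves the lemma. ∎

**Proof of Proposition 4.** By (16), (4), (17) and Lemma 9,
$$S\lesssim\int_\tau^{2\tau}I\,dt+\int_{2\tau}^T\mathcal I(v,v)\,dt\lesssim\delta^2+\eta S .$$
Since $S$ is finite, $S\lesssim\delta^2$ for small $\eta$. Hence, for $2\tau\le t\le T$,
$$TV(u(t))\lesssim\|z(t)\|_1\lesssim\|v(t)\|_1\lesssim\delta+S\lesssim\delta .$$
For $t\le2\tau$ the bound is part of Lemma 2. ∎

## 7. Proofs of the parabolic lemmas

Both proofs use standard methods. In this section $|\cdot|$ is the Euclidean norm.

### Proof of Lemma 2

Let $\delta=TV(\bar u)$ and $G(t)=e^{tB(0)\partial_x^2}$. Since $B(0)$ is diagonal, $G$ acts on each component as a heat semigroup. Put
$$[f]=\sup_{h\ne0}\frac{\|f(\cdot+h)-f\|_1}{|h|^{1/2}},\qquad\|f\|_{(t)}=\sum_{m=0}^{10}t^{m/2}\big(\|\partial_x^mf\|_1+t^{1/4}[\partial_x^mf]\big).$$
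Let $X$ be the Banach space of continuous maps $P:(0,2\tau]\to L^1$ with $\|P\|_X=\sup_t\|P(t)\|_{(t)}<\infty$. Until $\tau$ is fixed, constants do not depend on it.

*Linear estimates.* For a finite measure $\nu$ and $f\in X$,
$$\|G(\cdot)\nu\|_X\lesssim|\nu|(\mathbb R),\qquad\Big\|\int_0^t\partial_x^kG(t-s)f(s)\,ds\Big\|_X\lesssim\tau^{1-k/2}\|f\|_X\quad(k=1,2). \tag{19}$$
For the first bound, and for the part $s<t/2$ of the integrals, put all derivatives and differences on the heat kernel.

For $s>t/2$, put $\partial_x^m$ on $f$, and write $r=t-s$ and $\varphi=\partial_x^mf(s)$. The case $k=1$ follows from $\|\partial_xG(r)\|_{L^1\to L^1}\lesssim r^{-1/2}$. For $k=2$, derivatives of the heat kernel have mean zero, so
$$\|\partial_x^2G(r)\varphi\|_1\lesssim r^{-3/4}[\varphi],\qquad\|\partial_x^3G(r)\varphi\|_1\lesssim r^{-5/4}[\varphi].$$
These control the $L^1$ norm and the seminorm of the integral, since
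$$\int_0^{t}r^{-3/4}\,dr=4t^{1/4},\qquad\int_0^\infty\min\big(r^{-3/4},\,|h|\,r^{-5/4}\big)\,dr=8|h|^{1/2}.$$
This proves (19).

*Existence.* For $P\in X$ let $u=\int_{-\infty}^xP$. Then $\|\partial_x^mu\|_\infty\le\|\partial_x^mP\|_1$, and the $C^{1/2}$ seminorm of $\partial_x^mu$ is at most $[\partial_x^mP]$. Thus $\|u\|_{C^{10,1/2}}\lesssim\|P\|_{(1)}$.

The Leibniz rule gives $\|\varphi f\|_{(1)}\lesssim\|\varphi\|_{C^{10,1/2}}\|f\|_{(1)}$. Composition with $A$ or $B$ is Lipschitz on a small ball of $C^{10,1/2}$. The dilation $P\mapsto\sqrt t\,P(\sqrt t\,\cdot)$, $u\mapsto u(\sqrt t\,\cdot)$ turns $\|\cdot\|_{(t)}$ into $\|\cdot\|_{(1)}$. So on a ball of small radius $\rho$ in $X$, the maps
$$P\mapsto(B(u)-B(0))P,\qquad P\mapsto A(u)P$$
have Lipschitz constants $O(\rho)$ and $O(1)$ respectively. By (19), the map
$$P\mapsto G(t)\bar u_x+\int_0^t\Big(\partial_x^2G(t-s)\big\{(B(u)-B(0))P\big\}-\partial_xG(t-s)\big\{A(u)P\big\}\Big)\,ds$$
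has Lipschitz constant $O(\rho+\sqrt\tau)$ on that ball, and sends $0$ to an element of norm $O(\delta)$.

Fix $\rho$ and $\tau$ so that the Lipschitz constant is at most $\frac12$. For small $\delta$ there is then a fixed point with $\|P\|_X\lesssim\delta$. Integrating the fixed point equation in $x$ gives Duhamel's formula for (1), and $\|u(t)-\bar u\|_1\lesssim\delta\sqrt t$. The bound in $X$ gives the stated estimates. By interpolation, $P$ is continuous in $W^{10,1}$ for $t>0$, so $u$ is classical there.

*Uniqueness.* Let $\tilde u$ be another solution and $w=\tilde u-u$. Then $w$ is bounded and
$$w_t+A(\tilde u)w_x+\big(A(\tilde u)-A(u)\big)u_x=\Big(B(\tilde u)w_x+\big(B(\tilde u)-B(u)\big)u_x\Big)_x .$$
Test with $\chi^2w$, where $\chi(x)$ is Lipschitz with compact support. Positivity of $B(\tilde u)$ and Young's inequality give, for $t>0$,
$$\frac d{dt}\int\chi^2|w|^2\lesssim\int\big(\chi^2+\chi_x^2+\chi^2|u_x|^2\big)|w|^2 .$$
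Let $\chi\to e^{-|x|}$ and set $Q(t)=\int e^{-2|x|}|w|^2$. Since $\|u_x\|_{L^2}^2\lesssim\delta^2t^{-1/2}$ and $\|u_x\|_\infty^2\lesssim\delta^2/t$,
$$Q'\le CQ+C\delta^2\min\big(t^{-1/2},\,Q/t\big),\qquad Q(0+)=0 .$$
The first entry of the minimum gives $Q\lesssim\sqrt t$. The second shows that $e^{-Ct}t^{-C\delta^2}Q$ is nonincreasing. If $C\delta_1^2<\frac12$, this function tends to $0$ as $t\to0$. Hence $Q\equiv0$. ∎

### Proof of Lemma 3

Fix $x_0$ and let $W=e^{-\sqrt{1+(x-x_0)^2}}\,\phi$. Then $W$ solves a system of the same form, with the same $b_2$ and with bounds independent of $x_0$. Integration by parts gives, for solutions of this system,
$$\frac d{dt}\|W\|_{H^m}^2+c\,\|W\|_{H^{m+1}}^2\le C\,\|W\|_{H^m}^2,\qquad0\le m\le3 .$$
Apply Gronwall's lemma to $\sum_{m=0}^3(\varepsilon t)^m\|W\|_{H^m}^2$ with $\varepsilon$ small. It shows that the evolution over any time interval of length $\tau/2$ is bounded from $L^2$ to $H^3$.

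After time reversal, the adjoint system has the same form, with coefficients having three bounded derivatives. Its evolution is therefore bounded from $L^2$ to $H^1\subset L^\infty$. By duality, the evolution of $W$ over $[0,\tau/2]$ is bounded from $L^1$ to $L^2$. Composing the two half-intervals,
$$\|W(\tau)\|_{C^2}\le C\|W(\tau)\|_{H^3}\le C\|W(0)\|_1 .$$
Evaluation at $x_0$ bounds $\phi$, $\phi_x$ and $\phi_{xx}$ there. The equation then bounds $\phi_t$. ∎

## References

1. S. Bianchini, A. Bressan, *BV solutions for a class of viscous hyperbolic systems*, Indiana Univ. Math. J. 49 (2000).
2. S. Bianchini, A. Bressan, *A case study in vanishing viscosity*, Discrete Contin. Dyn. Syst. 7 (2001).
3. S. Bianchini, A. Bressan, *On a Lyapunov functional relating shortening curves and viscous conservation laws*, Nonlinear Anal. 51 (2002).
4. S. Bianchini, A. Bressan, *Vanishing viscosity solutions of nonlinear hyperbolic systems*, Ann. of Math. 161 (2005), 223–342.
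5. A. Bressan, *One dimensional hyperbolic conservation laws: past and future*, arXiv:2310.16707.
6. B. Haspot, A. Jana, *Vanishing viscosity limit for hyperbolic system of Temple class in 1-d with nonlinear viscosity*, arXiv:2407.12766.
7. B. Haspot, A. Jana, *Viscous approximation of triangular system in 1-d with nonlinear viscosity*, arXiv:2503.04640.
8. B. Haspot, A. Jana, *Vanishing viscosity limit for $n\times n$ hyperbolic system of conservation laws in 1-d with nonlinear viscosity: Part-I Uniform BV estimates*, arXiv:2512.15620.
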